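# Multistage prize-collecting trees and tours, one stage at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bampis, Escoffier and Kononov gave deterministic approximation algorithms with ratio 3.53 for multistage prize-collecting Steiner tree and 3.034 for multistage prize-collecting TSP. We give one elementary proof of ratio 3 for both problems. The algorithm passes through the stages once, giving each client a budget and solving a single-stage problem with those budgets. The proof uses no linear program, no rounding, no probability and no external theorem.

## 1. The theorem

We are given a complete graph on a root $r$ and a set $V$ of $n$ clients. Each stage $t\in[T]=\{1,\dots,T\}$ has edge costs $c_t$ and penalties $\pi_v^t$. Each client has a switching cost $w_v$. All data are nonnegative rationals.

In the Steiner tree problem, a *network* is a tree containing $r$. In the TSP, it is a closed walk through $r$, with edges counted with multiplicity. A solution chooses, for each stage $t$, a set $S_t\subseteq V$ of *served* clients and a network $N_t$ containing them.

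As in the integer program of [1], a tree may pass through a client without serving it. In the TSP each $c_t$ satisfies the triangle inequality, so $N_t$ can be shortcut at no extra cost to a tour on exactly $S_t\cup\{r\}$.

A client that is unserved in exactly the stages $X\subseteq[T]$ costs
$$
g_v(X)=\sum_{t\in X}\pi_v^t+w_v\cdot\#\{t<T:\ X\text{ contains exactly one of }t,\,t+1\}.
$$
The goal is to minimize
$$
\sum_t c_t(N_t)+\sum_v g_v(D_v),\qquad\text{where } D_v=\{t: v\notin S_t\}.
$$

**Theorem.** *Multistage prize-collecting Steiner tree and multistage prize-collecting TSP each have a deterministic polynomial-time 3-approximation algorithm.*

Since $3<3.034<3.53$, this gives both main approximation guarantees of [1] (Theorems 3 and 5 of the arXiv version).

## 2. Previous work and what is new

**Rounding proofs.** The proof in [1] solves a linear program over all stages and rounds it with two thresholds, which are then randomized and derandomized. Bampis, Christou, Escoffier, Kononov and Nguyen [2] improved both ratios with a simple rounding scheme.

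I have seen only the abstract of [2]. As a benchmark I therefore use the shortest rounding proof I know, which I believe is essentially theirs. It takes the textbook random threshold [8, §5.7] and shares it among all stages. This gives $1/(1-e^{-1/2})\approx2.54$ for trees and $1/(1-e^{-2/3})\approx2.06$ for tours.

**Submodular penalties.** The tree problem can also be reduced to a static problem with submodular penalties, by gluing the stages at the root and taking the monotone closure of the penalty. Such problems were studied by Hayrapetyan, Swamy and Tardos [5]. Sharma, Swamy and Williamson [6] obtained ratio 3 by a primal-dual method using submodular function minimization, and 2.54 by rounding. Ahmadi et al. [7] obtained ratio 2 by iterating that primal-dual method.

**What is new.** The contribution is a simpler proof. It improves the ratios of [1], but not the better ratios just listed.

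The accounting $3=2+1$ and the use of unions of tight sets come from the primal-dual line of work [5, 6]. The new observation is that the stages can be finished one after another. Everything that couples a stage to the others then reduces to one number per client, its budget, which is found by inspecting intervals of time. General submodular minimization and the monotone closure are not needed.

| Ingredient | Proof in [1] | Shared threshold | This proof |
|---|---|---|---|
| Solving an LP over all stages | yes | yes | no |
| Random thresholds and derandomization | two coupled thresholds | one threshold | none |
| Christofides' algorithm and its Held–Karp analysis | cited | cited | not used |
| Held–Karp bound on a subset of the vertices | cited | cited | not used |
| Factor-2 bound for Steiner trees | cited | cited | proved in §4 |

The removed ingredients are replaced by the short argument in §3. Sections 3 and 4 form the complete proof for both problems. Section 5 gives by-products, including a 4-competitive online algorithm that appears to be new.

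## 3. Proof of the theorem

We use one fact about a single stage. It is the moat-growing argument of Agrawal, Klein and Ravi [3] and Goemans and Williamson [4], with moats charged to individual clients as in [9]. We prove it in §4.

**Lemma.** *Given edge costs $c\ge0$ and budgets $b_v\ge0$, one can find in polynomial time a network $N$ and payments $0\le a_v\le b_v$ such that:*

1. *every client outside $N$ has $a_v=b_v$;*
2. *$c(N)\le2\sum_{v}a_v$;*
3. *for every network $M$, the clients in $M$ pay at most $c(M)$ in total.*

The idea is that, over any set of stages, a client should pay no more than it would cost to go unserved in exactly those stages. Let $a_v^t$ be the payment of $v$ in stage $t$, initially zero. Define the *slack* of a set $X\subseteq[T]$ by
$$
q_v(X)=g_v(X)-\sum_{t\in X}a_v^t .
$$

**Algorithm.** Start with $D_v=\emptyset$ for every client. For $t=1,\dots,T$:

- For each $v$, choose a set $X_v\ni t$ of minimum slack, and let $b_v=q_v(X_v)$.
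- Apply the Lemma to $c_t$ and $b$, obtaining $N_t$ and the payments $a_v^t$.
- For each $v$ outside $N_t$, replace $D_v$ by $D_v\cup X_v$.

At the end, serve $v$ in exactly the stages outside $D_v$. This is feasible, because $v\notin N_t$ implies $t\in D_v$. Let $A=\sum_{v,t}a_v^t$ be the total payment.

**The optimum costs at least $A$.** Slacks start nonnegative and stay so. Indeed, stage $t$ lowers $q_v(X)$ only if $t\in X$, and then by $a_v^t\le b_v\le q_v(X)$. Together with part 3 of the Lemma, this gives, for an optimal solution (marked by stars),
$$
A=\sum_t\sum_{v\in S_t^*}a_v^t+\sum_v\sum_{t\in D_v^*}a_v^t
\ \le\ \sum_t c_t(N_t^*)+\sum_v g_v(D_v^*)=\mathrm{OPT}.
$$

**Our solution costs at most $3A$.** The function $q_v$ is an additive function plus $w_v$ times the cut function of a path, so
$$
q_v(X\cup Y)+q_v(X\cap Y)\le q_v(X)+q_v(Y).
$$
(Check each pair $\{t,t+1\}$. If the traces of $X$ and $Y$ on it are nested, its switching cost contributes equally to both sides. Otherwise it contributes nothing to the left side.)

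Since slacks are nonnegative, a union of sets of slack zero has slack zero. By part 1, each set added to $D_v$ has slack zero from that stage on. Hence $q_v(D_v)=0$ at the end. With part 2,
$$
\sum_t c_t(N_t)+\sum_v g_v(D_v)\ \le\ 2A+\sum_v\sum_{t\in D_v}a_v^t\ \le\ 3A .
$$

**Finding $X_v$.** The slack of a set is the sum of the slacks of its maximal intervals, and these are nonnegative. So it suffices to try the at most $T^2$ intervals containing $t$. ∎

## 4. Proof of the lemma

Put $k=1$ for trees and $k=2$ for tours. For $U\subseteq V$, let $d_M(U)$ count the edges of $M$ with exactly one end in $U$. A network $M$ that meets $U$ has $d_M(U)\ge k$, because $r\notin U$.

**Construction.** Maintain a forest $F$ on $V\cup\{r\}$, initially without edges. Also maintain payments $a_v$ and numbers $y_U$ for $U\subseteq V$, initially zero.

The *load* of an edge is the sum of $y_U$ over the sets $U$ containing exactly one of its ends. An edge is *tight* if its load equals its cost. A client is *solvent* if $a_v<b_v$. A component of $F$ is *active* if it contains a solvent client and does not contain $r$.

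While there is an active component, do the following.

- **Merge.** If a tight edge joins two components, add it to $F$.
- **Grow.** Otherwise, pick one solvent client in each active component $U$. Simultaneously raise each such $y_U$ by $\varepsilon$ and each picked client's payment by $k\varepsilon$. Take the largest $\varepsilon$ for which no payment exceeds its budget and no load exceeds its cost.

Each growth step exhausts a budget or is followed by a merge. So there are at most $n$ merges and $2n$ growth steps.

At the end, every solvent client is connected to $r$. Let $H$ be the tree consisting of $r$ and the paths in $F$ from $r$ to these clients. For trees, take $N=H$. For tours, let $N$ walk around $H$, using each edge twice. Then $c(N)=k\,c(H)$, and part 1 holds.

**Part 3.** A client pays only for sets containing it, and loads never exceed costs. Hence
$$
\sum_{v\in M\cap V}a_v\ \le\ k\sum_{U\text{ meeting }M}y_U\ \le\ \sum_U y_U\,d_M(U)\ \le\ c(M).
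$$

**Part 2.** The edges of $H$ are tight, so $c(H)=\sum_U y_U\,d_H(U)$.

Fix a growth step and contract the components present at that step. They are subtrees of the final forest, so $H$ becomes a rooted tree in which a node $U$ has degree $d_H(U)$. Every non-root leaf is active: one of the paths defining $H$ enters it and cannot leave, so it contains a client that stays solvent to the end.

Suppose this tree has $p$ active nodes and $m$ other non-root nodes. Its degrees sum to $2(p+m)$, and each of those $m$ nodes has degree at least 2. So the active nodes have total degree at most $2p$. Active components that miss $H$ have $d_H(U)=0$.

Thus each growth step raises $\sum_U y_U\,d_H(U)$ by at most twice as much as it raises $\sum_U y_U$. Therefore
$$
c(N)=k\,c(H)\le 2k\sum_U y_U=2\sum_v a_v .
$$

**Size of the numbers.** Only the nonzero $y_U$ are stored. Each $\varepsilon$ is a remaining budget or a remaining edge cost, divided by 1 or 2. So each growth step at most doubles the common denominator. The algorithm of §3 makes at most $2nT$ growth steps in all, so all numbers have polynomial length. ∎

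## 5. By-products

Nothing in this section is needed for the Theorem.

### 5.1 The guarantee holds against the linear program

The ratios in [1] hold relative to the cut relaxation, and so does ours. A fractional solution has $x^t\ge0$, $s_v^t\in[0,1]$, and $x^t(\delta(U))\ge k s_v^t$ whenever $v\in U\subseteq V$. Here $\delta(U)$ is the set of edges leaving $U$.

With $y$ taken from stage $t$, the fractional edge cost of that stage is at least $\sum_U y_U\,x^t(\delta(U))\ge\sum_v a_v^t s_v^t$. The fractional cost of client $v$ is at least
$$
\sum_t\pi_v^t(1-s_v^t)+w_v\sum_{t<T}|s_v^t-s_v^{t+1}|
=\int_0^1 g_v(\{t:s_v^t<\theta\})\,d\theta\ \ge\ \sum_t a_v^t(1-s_v^t),
$$
because slacks are nonnegative. Adding these bounds shows that the relaxation has value at least $A$.

### 5.2 Set cover

Theorem 1 of [1] gives ratio $2f$ for multistage set cover when each element lies in at most $f$ sets. The argument of §3 gives ratio $f$. This is the method of Bar-Yehuda and Even [10], whose extension to submodular costs is known [11].

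Let $g_i(X)$ be the weight plus switching cost of using set $i$ in exactly the stages $X$, and define payments and slacks as before. Take each pair of an element $e$ and a stage $t$ in turn. Among the sets $i$ containing $e$ in stage $t$, and all $X\ni t$, find a pair $(i,X)$ of minimum slack $z_{e,t}$. Use set $i$ throughout $X$, and add $z_{e,t}$ to $a_j^t$ for every set $j$ containing $e$ in stage $t$.

Slacks stay nonnegative, so every feasible solution costs at least $\sum z_{e,t}$. The stages in which we use a given set form a union of sets of slack zero. Our cost is therefore at most the total payment, which is at most $f\sum z_{e,t}$.

### 5.3 An online algorithm

Suppose the $w_v$ are known, but $S_t$ and $N_t$ must be fixed before stage $t+1$ is revealed. All clients start unserved, and serving $v$ in stage 1 costs $w_v$, both for the algorithm and for the optimum.

**Proposition.** *Both prize-collecting problems have a deterministic polynomial-time online algorithm of cost at most $4\,\mathrm{OPT}$.*

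*Proof.* Each client keeps a balance $\beta\in[0,2w]$, initially zero; we omit the indices $v$ and $t$. The balance plays the role of the usual ski-rental counter.

In each stage, apply the Lemma with budgets $b=\beta+\pi$, and set the new balance to $\beta'=\min(2w,\,b-a)$. The client is *off* (unserved) if $b-a=0$ and *on* (served) if $b-a>2w$. Otherwise it keeps its status. Served clients have $a<b$, so they lie in the network.

We have $\beta\le a+\beta'\le\beta+\pi$, with equality on the right whenever the client ends the stage off. Define two potentials, both initially zero:

- $\Phi=\beta$ if the algorithm has the client off, and $\Phi=2\beta-w$ if on.
- $\Psi=\beta$ if the optimum has the client off, and $\Psi=w$ if on.

Let $\bar a=a$ if the optimum has the client off in this stage, and $\bar a=0$ otherwise.

| Move | Client's cost | $2a+\Delta\Phi$, for a move of the algorithm | $\bar a+\Delta\Psi$, for a move of the optimum |
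|---|---|---|---|
| off → off | $\pi$ | $a+\pi$ | $a+\beta'-\beta$ |
| off → on | $w$ | $2a+3w-\beta$ | $w-\beta$ |
| on → on | $0$ | $2(a+\beta'-\beta)$ | $0$ |
| on → off | $w+\pi$ | $w+2\pi$ | $a+\beta'-w$ |

In each row the cost is at most the third entry and at least the fourth. Sum over clients and stages, and apply parts 2 and 3 of the Lemma. With $A$ the total payment and the potentials at their final values,
$$
\mathrm{ALG}\le4A+\sum_v\Phi_v,\qquad \mathrm{OPT}\ge A+\sum_v\Psi_v .
$$
Finally, $\Phi\le2\beta\le4\Psi$ for every client, so $\mathrm{ALG}\le4\,\mathrm{OPT}$. ∎
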